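# The Dirac index and the isotropy representations of a Harish-Chandra module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehdi, Pandžić, Vogan and Zierau expressed the dimension of the Dirac index of certain Harish-Chandra modules through the multiplicities in the associated cycle. They assumed a condition on the Springer correspondence and computed the coefficients case by case. We remove that condition and give one closed formula for the coefficients. We refine the identity of dimensions to an identity of characters on a subtorus. We also determine the analogous coefficients for all nilpotent orbits of smaller dimension.

## 1. Introduction

Let $G_{\mathbb R}$ be a connected semisimple Lie group with finite center, not necessarily linear, whose maximal compact subgroup has full rank. Let $K$ be the complexification of that subgroup, $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the complexified Cartan decomposition, and $m=\frac12\dim\mathfrak p$. Fix a maximal torus $T\subset K$ with Lie algebra $\mathfrak t$ and Weyl group $W_K$. Let $\Delta$ be the set of roots of $\mathfrak g$, $\Delta_n$ the noncompact roots, and $\Delta^+$ a positive system.

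Write $\operatorname{sh}\mu=e^{\mu/2}-e^{-\mu/2}$. Label the half-spin modules of $\mathfrak p$ so that $S^+-S^-$ has character
$$\delta=\prod_{\beta\in\Delta_n\cap\Delta^+}\operatorname{sh}\beta .$$
The *Dirac index* of a finite length $(\mathfrak g,K)$-module $X$ is $DI(X)=X\otimes S^+-X\otimes S^-$. It is a finite-dimensional virtual representation of the spin cover of $K$. When $X$ has an infinitesimal character, it is the Euler characteristic of Dirac cohomology [MPV, §3]. Let $D_X$ be its character, as a function on $\mathfrak t$.

Let $\mathcal N\subset\mathfrak p\cong\mathfrak p^*$ be the nilpotent cone. Let $\mathcal C$ be the category of finitely generated graded $K$-equivariant $\mathbb C[\mathfrak p]$-modules supported in $\mathcal N$. A good filtration of $X$ gives $\operatorname{gr}X\in\mathcal C$. Its support is the associated variety $AV(X)$, whose dimension we denote by $\operatorname{Dim}X$.

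Suppose that $\mathcal O=K\cdot E$ is open in the support of $M\in\mathcal C$, and let $I$ be the radical ideal of the support. The *isotropy representation* $\tau_E(M)$ of $K^E$ is the sum of the fibers at $E$ of the modules $I^jM/I^{j+1}M$ [V, §2]. Its dimension is the multiplicity $m_{\mathcal O}(M)$. Both are taken to be zero if $E\notin\operatorname{supp}M$. For $M=\operatorname{gr}X$ we write $\tau_E(X)$ and $m_{\mathcal O}(X)$.

### Previous results

Mehdi, Pandžić and Vogan [MPV] proved that $\dim DI(X)=0$ if $\operatorname{Dim}X<m$.

Now let $G_{\mathbb R}$ be simple and linear. Suppose that the Weyl dimension polynomial of $K$ generates the Springer representation of a complex nilpotent orbit $\mathcal O^{\mathbb C}$, with real forms $\mathcal O_i$. Mehdi, Pandžić, Vogan and Zierau [MPVZ1] proved that there are integers $c_i$ such that
$$\dim DI(X)=\sum_i c_i\,m_{\mathcal O_i}(X)\qquad\text{if }AV(\operatorname{Ann}X)=\overline{\mathcal O^{\mathbb C}}.\tag{1}$$
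They found the $c_i$ for $SU(p,q)$ and, by computer, for the exceptional groups. The main result of [MPVZ2] computes them for the other classical groups satisfying the hypothesis, by a separate induction in each case. These results leave out $Sp(p,q)$, $SO_e(2p,2q+1)$ with $q<p-1$, and $F_{4(-20)}$.

Dirac cohomology and indices of particular families of modules are also known, for example [BP, DW]. I know of no extension of (1) and no uniform evaluation of its coefficients.

### What is new

* **Theorem A** computes the character of $DI(X)$ on certain subtori, for every $X$, from local data at sums of orthogonal noncompact root vectors.
* **Theorem B** extends (1) to all our groups, with a closed formula for the $c_i$ and no hypothesis on the annihilator. In the three missing families, multiplicities are replaced by explicit moments of the weights of the isotropy representation (Corollary D).
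* **Theorem C** determines the coefficient, now a polynomial, of every nilpotent orbit of dimension at most $m$. It says exactly when this coefficient is nonzero.

The tools are classical: torus localization and equivariant multiplicities [Ro, CG], and transverse slices, which were used for character asymptotics in [BV]. Characterizing an equivariant class by its restrictions, as in Theorem C, follows an idea of Rimányi [Ri].

## 2. Statements

### Frames

A *frame* is a linearly independent, possibly empty, set $\Gamma\subset\Delta_n$ such that $\Delta\cap\mathbb R\Gamma=\pm\Gamma$. These are the sets of noncompact roots that are rationally orthogonal in the sense of [CFG]. Their elements are strongly orthogonal. Write $\Gamma'\sim\Gamma$ if $\Gamma'$ is one of the $2^{|\Gamma|}$ frames obtained by changing signs of elements of $\Gamma$.

Choose root vectors with $[E_\beta,E_{-\beta}]=\beta^\vee$. Then
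$$E_\Gamma=\sum_{\beta\in\Gamma}E_\beta,\qquad H_\Gamma=\sum_{\beta\in\Gamma}\beta^\vee,\qquad F_\Gamma=\sum_{\beta\in\Gamma}E_{-\beta}$$
is a normal $\mathfrak{sl}_2$-triple. Put
$$\mathcal O_\Gamma=K\cdot E_\Gamma,\qquad \mathfrak s=\mathfrak s_\Gamma=\bigcap_{\beta\in\Gamma}\ker\beta\subset\mathfrak t,\qquad n(\Gamma)=\#\{\Gamma'\sim\Gamma:\Gamma'\in W_K\Gamma\}.$$
Let $W_{\mathfrak s}$ be the stabilizer of the subspace $\mathfrak s$ in $W_K$. Let $\rho_\Gamma\in\mathfrak s^*$ be half the sum of the weights of $\mathfrak s$ on $[\mathfrak k,E_\Gamma]$.

Fix $Y_0\in\mathfrak s$ on which every root outside $\pm\Gamma$ is real and nonzero, and use the same $Y_0$ for all $\Gamma'\sim\Gamma$. Call a weight $\gamma$ of $\mathfrak s$ positive if $\gamma(Y_0)>0$. Let $\mathfrak n\subset\mathfrak g$ be the sum of the positive weight spaces. Define
$$\eta(\Gamma)=(-1)^{v+\dim[\mathfrak p\cap\mathfrak n,\,E_\Gamma]},$$
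where $v$ is the number of noncompact roots in $\Gamma\cup\Delta(\mathfrak n)$ that are not in $\Delta^+$.

### Stars

Let $L\subset\mathfrak s^*$ be a line containing a nonzero weight of $\mathfrak g$. Then $\Delta_L=\{\alpha\in\Delta:\alpha|_{\mathfrak s}\in L\}$ is a root system of rank $|\Gamma|+1$. For the positive system $\Gamma\cup(\Delta_L\cap\Delta(\mathfrak n))$, its simple roots are the elements of $\Gamma$ and one more root $\alpha$. The *star* of $L$ is the component of $\alpha$ in the Dynkin diagram.

With $\gamma=\alpha|_{\mathfrak s}$, define three subsets of $\mathfrak s^*$.

* $\Lambda_+$ consists of $\gamma$ for each star $A_1$ with $\alpha$ noncompact, and $2\gamma$ for each star $B_2$ or $G_2$ with $\alpha$ short.
* $\Lambda_-$ consists of $\gamma$ for each star $B_2$ with $\alpha$ long and compact.
* $\Lambda_0$ consists of $\gamma$ for each star $B_3$ or $D_4$, and for each star $G_2$ with $\alpha$ long.

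These sets are the same for all $\Gamma'\sim\Gamma$. Indeed, changing the sign of $\beta\in\Gamma$ replaces $\alpha$ by $s_\beta\alpha$, which is $\alpha$ or $\alpha+2\beta$ in the cases where compactness matters. Put
$$\ell=|\Lambda_0|,\qquad \pi_\pm=\prod_{\lambda\in\Lambda_\pm}\lambda,\qquad 
\Psi=\frac{\prod_{\lambda\in\Lambda_+}\operatorname{sh}\lambda}{\prod_{\lambda\in\Lambda_-}\operatorname{sh}\lambda}\ \prod_{\lambda\in\Lambda_0}\bigl(e^{\lambda/2}+e^{-\lambda/2}\bigr).$$

### The theorems

In §3 we define $D_M$ for every $M\in\mathcal C$, with $D_{\operatorname{gr}X}=D_X$. The theorems hold, and are proved, in that generality. We also define a meromorphic function $\chi_\Gamma(X)$ on $\mathfrak s$, the character of the restriction of $\operatorname{gr}X$ to the transverse slice at $E_\Gamma$.

**Theorem A.** *For every $X$ and every frame $\Gamma$,*
$$D_X|_{\mathfrak s}=\Psi\sum_{\Gamma'\sim\Gamma}\eta(\Gamma')\,e^{\rho_{\Gamma'}}\chi_{\Gamma'}(X).$$
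*If $\mathcal O_{\Gamma'}$ is open in $AV(X)$ or disjoint from it, then $\chi_{\Gamma'}(X)$ is the character of $\tau_{E_{\Gamma'}}(X)$ on $\mathfrak s$.*

Call $\Gamma$ *saturated* if $\Lambda_+=\emptyset$. Let $\Omega$ be the polynomial on $\mathfrak s^*$ that is proportional to $\mu\mapsto\prod_{\lambda\in\Lambda_-}(\mu,\lambda)$ and satisfies $\partial(\Omega)\pi_-=1$. Here $\partial(\Omega)$ is the differential operator with $\partial(\Omega)e^\mu=\Omega(\mu)e^\mu$, and $(\ ,\ )$ is dual to the Killing form on $\mathfrak s$. The normalization is possible because this form is positive definite on the real span of the weights.

**Theorem B.** *Saturated frames exist. Let $\Gamma$ be one, and put $b=|\Lambda_-|$. Let $\Gamma_1,\dots,\Gamma_r$ represent the $W_K$-conjugacy classes among the frames $\Gamma'\sim\Gamma$. Set*
$$\mathcal O_i=\mathcal O_{\Gamma_i},\qquad c_i=\eta(\Gamma_i)\,n(\Gamma_i)\,2^{\ell}.$$

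(a) *The orbits $\mathcal O_i$ are distinct and have dimension $m+b$.*

(b) *Suppose that each $\mathcal O_i$ is open in $AV(X)$ or disjoint from it. This is automatic if $\operatorname{Dim}X\le m+b$. Then*
$$\dim DI(X)=\sum_{i=1}^r c_i\sum_{\mu}\Omega(\mu+\rho_{\Gamma_i}),$$
*where $\mu$ runs over the $\mathfrak s$-weights of $\tau_{E_{\Gamma_i}}(X)$, with multiplicity. If $b=0$, this reads $\dim DI(X)=\sum_i c_i\,m_{\mathcal O_i}(X)$.*

(c) *If $AV(X)$ contains no $\mathcal O_i$, then $\dim DI(X)=0$, whatever $\operatorname{Dim}X$ is. Conversely, each $\overline{\mathcal O_i}$ is the support of some $M\in\mathcal C$ with $D_M(0)\ne0$. Hence the set $\{\mathcal O_i\}$ does not depend on $\Gamma$.*

**Theorem C.** *Let $d\le m$. For each nilpotent $K$-orbit $\mathcal O$ of dimension $d$ there is a $W_K$-invariant homogeneous polynomial $c_{\mathcal O}$ of degree $m-d$ on $\mathfrak t$, such that whenever $\operatorname{Dim}X\le d$,*
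$$D_X=\sum_{\dim\mathcal O=d}m_{\mathcal O}(X)\,c_{\mathcal O}+(\text{Taylor terms of degree}>m-d).\tag{2}$$
*These polynomials are determined as follows.*

(a) *$c_{\mathcal O}\neq0$ if and only if $\mathcal O=\mathcal O_\Gamma$ for a frame such that $\Lambda_-=\emptyset$ and $\pi_+$ is $W_{\mathfrak s}$-invariant.*

(b) *In that case $c_{\mathcal O}$ is the unique $W_K$-invariant polynomial of degree $m-d$ that satisfies*
$$c_{\mathcal O}|_{\mathfrak s}=\eta(\Gamma)\,n(\Gamma)\,2^\ell\,\pi_+$$
*and vanishes on $\mathfrak s_\Theta$ for all frames $\Theta$ with $\dim\mathcal O_\Theta\ge d$ and $\mathfrak s_\Theta\notin W_K\mathfrak s$.*

The existence of the expansion (2) is a standard consequence of the theory of multidegrees. The new content is (a) and (b).

The complex orbit of $E_\Gamma$ is spherical [CFG, §3], so non-spherical orbits never contribute to (2). Also, if $X$ is irreducible and $AV(X)=\overline{\mathcal O}$ with $\mathcal O$ as in (a), then $X$ has nonzero Dirac cohomology.

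## 3. Localization

Let $(Y,u)\in\mathfrak t\oplus\mathbb C$ act on $\mathfrak p$ by $\operatorname{ad}Y+u$. On the degree $j$ part of a graded module, $u$ acts by $-ju$. Every $M\in\mathcal C$ has a finite graded equivariant free resolution $\mathbb C[\mathfrak p]\otimes V_\bullet$. Put
$$\mathcal K_M(Y,u)=\sum_i(-1)^i\operatorname{ch}V_i(Y,u).$$
The character of $M$ is $\mathcal K_M/\prod_{\beta\in\Delta_n}(1-e^{-\beta-u})$. Define
$$D_M=\frac{\delta\cdot\mathcal K_M(\cdot,0)}{\prod_{\beta\in\Delta_n}(1-e^{-\beta})}=(-1)^m\,\frac{\mathcal K_M(\cdot,0)}{\delta}.\tag{3}$$
This function is $W_K$-invariant, because $\delta$ and $\mathcal K_M$ are.

If $M=\operatorname{gr}X$, the Koszul complex and the admissibility of $X$ give
$$\sum(-1)^iV_i=X\otimes\sum(-1)^i\textstyle\bigwedge^i\mathfrak p^*=(-1)^m\,DI(X)\otimes(S^+-S^-)$$
as virtual $K$-modules. Thus $D_M=D_X$.

**Lemma 1.** *For every $M\in\mathcal C$ and every frame $\Gamma$ there are virtual characters $r_{\Gamma'}$ of $T\times\mathbb C^\times$ such that*
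$$\mathcal K_M=\sum_{\Gamma'\sim\Gamma}r_{\Gamma'}\prod_{\beta\in\Gamma'}(1-e^{\beta-u}).\tag{4}$$
*Consequently $D_M$ is holomorphic on $\mathfrak t$.*

*Proof.* Let $\mathfrak p'$ be the span of the $E_\beta$ with $\beta\in\pm\Gamma$. The subalgebras $\mathfrak{sl}_2(\beta)$, $\beta\in\Gamma$, commute, and $xE_\beta+yE_{-\beta}$ is nilpotent exactly when $xy=0$. So $\mathcal N\cap\mathfrak p'$ is the union of the subspaces $\mathfrak p_{\Gamma'}=\bigoplus_{\beta\in\Gamma'}\mathbb CE_\beta$ for $\Gamma'\sim\Gamma$.

Restrict the resolution to $\mathfrak p'$. The alternating sum of the characters of its homology modules is
$$\mathcal K_M\Big/\prod_{\beta\in\pm\Gamma}(1-e^{-\beta-u}).$$
These modules are finitely generated, $T\times\mathbb C^\times$-equivariant, and supported in $\mathcal N\cap\mathfrak p'$. Each is therefore killed by a product of powers of the ideals of the $\mathfrak p_{\Gamma'}$. So each has a finite equivariant filtration in which every quotient is a module over some $\mathbb C[\mathfrak p_{\Gamma'}]$. The character of such a quotient is a virtual character divided by $\prod_{\beta\in\Gamma'}(1-e^{-\beta-u})$. Clearing denominators gives (4).

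Taking $\Gamma=\{\beta\}$ shows that $\mathcal K_M(\cdot,0)$ is divisible by $\operatorname{sh}\beta$ for every $\beta\in\Delta_n$. The zero sets of the factors of $\delta$ have no common component, so (3) is holomorphic. ∎

Fix a frame $\Gamma$ and write $E,H,F$ for its triple. By $\mathfrak{sl}_2$-theory,
$$\mathfrak p=[\mathfrak k,E]\oplus\mathfrak p^F.\tag{5}$$
Let $\Sigma=E+\mathfrak p^F$. For $Y\in\mathfrak s$, the element $(Y-\frac u2H,u)$ kills $E$ and preserves $\mathfrak p^F$. It therefore acts on $M|_\Sigma=M\otimes_{\mathbb C[\mathfrak p]}\mathbb C[\Sigma]$. The eigenvalues of $(-\frac12H,1)$ on $\mathfrak p^F$ are positive, so its flow contracts $\Sigma$ to $E$ in negative time.

Let $\chi_\Gamma(M;Y,u)$ be the trace of $\exp(Y-\frac u2H,u)$ on $M|_\Sigma$. It converges for $\operatorname{Re}u\gg0$. For an $\mathfrak s$-stable subspace $U\subset\mathfrak p$, let $\Pi(U)=\prod(1-e^{-\gamma})$, the product over the nonzero weights of $U$ with multiplicity.

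**Lemma 2.** *The function $\chi_\Gamma(M;Y,u)$ extends meromorphically and is regular at $u=0$ for generic $Y$. Its value there is*
$$\chi_\Gamma(M):=\chi_\Gamma(M;\cdot,0)=\frac{r_\Gamma(\cdot,0)|_{\mathfrak s}}{\Pi(\mathfrak p^F)}.\tag{6}$$
*If $\mathcal O_\Gamma$ is open in $\operatorname{supp}M$ or disjoint from it, then $\chi_\Gamma(M)$ is the character of $\tau_E(M)$.*

*Proof.* Consider the action map $a:K\times\Sigma\to\mathfrak p$. It is smooth at $(1,E)$ by (5), hence everywhere by the contraction and $K$-equivariance. For equivariant $M$ we have $a^*M\cong\mathbb C[K]\otimes M|_\Sigma$. Thus $M\mapsto M|_\Sigma$ is exact on $K$-equivariant modules. Restricting the resolution of $M$ gives
$$\chi_\Gamma(M;Y,u)=\frac{\mathcal K_M(Y-\frac u2H,u)}{\prod_\nu(1-e^{-\nu(Y,u)})},$$
where $\nu$ runs over the eigenvalues of $(Y-\frac u2H,u)$ on $\mathfrak p^F$.

Every $\beta\in\Gamma$ takes the value $-u$ at $Y-\frac u2H$. So only the term $\Gamma'=\Gamma$ of (4) survives, and the numerator is
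$$r_\Gamma(Y-\tfrac u2H,u)\,(1-e^{-2u})^{|\Gamma|}.$$
The $\mathfrak s$-fixed part of $\mathfrak p^F$ is spanned by the $E_{-\beta}$, $\beta\in\Gamma$. It contributes $(1-e^{-2u})^{|\Gamma|}$ to the denominator. Cancel this factor and put $u=0$ to obtain (6).

Let $Z=\operatorname{supp}M$ with its reduced structure. The closed set $Z\cap\Sigma$ is stable under the contraction. If $E\notin Z$, it is therefore empty and $M|_\Sigma=0$.

If $\mathcal O_\Gamma$ is open in $Z$, then (5) shows that $E$ is an isolated reduced point of the scheme $Z\cap\Sigma$. By the contraction it is the only point. Hence $(I^jM/I^{j+1}M)|_\Sigma$ is the fiber at $E$, and exactness gives the last assertion. ∎

Define a meromorphic function on $\mathfrak s$ by
$$\Phi_\Gamma=\frac{\delta_\Gamma|_{\mathfrak s}}{\prod_\gamma\operatorname{sh}\gamma},\qquad \delta_\Gamma=\frac{\delta}{\prod_{\beta\in\Gamma}\operatorname{sh}\beta},$$
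where $\gamma$ runs over the nonzero weights of $\mathfrak s$ on $[\mathfrak k,E_\Gamma]$, with multiplicity.

**Proposition 3.** $\displaystyle D_M|_{\mathfrak s}=\sum_{\Gamma'\sim\Gamma}\Phi_{\Gamma'}\,e^{\rho_{\Gamma'}}\chi_{\Gamma'}(M).$

*Proof.* Substitute (4) in (3). In the term of $\Gamma'$, the factor $\prod_{\beta\in\Gamma'}(1-e^{\beta})$ cancels against the denominator. Moreover
$$\delta\Big/\prod_{\beta\in\Gamma'}(1-e^{-\beta})=\delta_{\Gamma'}\prod_{\beta\in\Gamma'}e^{\beta/2}.$$
Each term can now be restricted to $\mathfrak s$, where it becomes $\delta_{\Gamma'}\,r_{\Gamma'}(\cdot,0)/\Pi(\mathfrak p)$. By (5) and (6), this equals $\delta_{\Gamma'}\chi_{\Gamma'}(M)/\Pi([\mathfrak k,E_{\Gamma'}])$. Finally use $1-e^{-\gamma}=e^{-\gamma/2}\operatorname{sh}\gamma$. ∎

## 4. Three lemmas on frames

**Lemma 4.** *$\Phi_\Gamma=\eta(\Gamma)\Psi$, and $\dim\mathcal O_\Gamma=m-|\Lambda_+|+|\Lambda_-|$.*

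*Proof.* Write $\mathfrak g(\gamma)=\mathfrak k(\gamma)\oplus\mathfrak p(\gamma)$ for the weight spaces of $\mathfrak s$. By the definition of $v$,
$$\delta_\Gamma|_{\mathfrak s}=(-1)^v\prod_{\gamma>0}(\operatorname{sh}\gamma)^{\dim\mathfrak p(\gamma)}.$$
Up to sign, the maps $\operatorname{ad}E:\mathfrak k(-\gamma)\to\mathfrak p(-\gamma)$ and $\operatorname{ad}E:\mathfrak p(\gamma)\to\mathfrak k(\gamma)$ are transposes under the Killing form. They therefore have the same rank, and the denominator of $\Phi_\Gamma$ is
$$(-1)^{\dim[\mathfrak p\cap\mathfrak n,E]}\prod_{\gamma>0}(\operatorname{sh}\gamma)^{\dim[\mathfrak g(\gamma),E]}.$$
Hence
$$\Phi_\Gamma=\eta(\Gamma)\prod_{\gamma>0}(\operatorname{sh}\gamma)^{a_\gamma},\qquad a_\gamma=\dim\mathfrak g(\gamma)^E-\dim\mathfrak k(\gamma).$$
The numerator of $\Phi_\Gamma$ has $m-|\Gamma|$ factors and the denominator has $\dim\mathcal O_\Gamma-|\Gamma|$. So $\sum_{\gamma>0} a_\gamma=m-\dim\mathcal O_\Gamma$.

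We compute the exponents one line at a time. Every edge of a star meets $\alpha$, because the roots in $\Gamma$ are orthogonal. This leaves the diagrams in the following table. The second column describes the weight spaces as modules for $\bigoplus_{\beta\in\Gamma}\mathfrak{sl}_2(\beta)$, with $\mathbf j$ the irreducible $\mathfrak{sl}_2$-module of dimension $j$. The neighbors of $\alpha$ are $\beta,\beta',\beta''$. In $B_3$ and $C_3$, $\beta$ is the long one.

| Star | $\mathfrak g(\gamma),\ \mathfrak g(2\gamma),\ \mathfrak g(3\gamma)$ | Lowest root of $\mathfrak g(2\gamma)$ | $a_\gamma,\ a_{2\gamma},\ a_{3\gamma}$ |
|---|---|---|---|
| $A_1$, $\alpha$ compact | $\mathbf1$ | | $0$ |
| $A_1$, $\alpha$ noncompact | $\mathbf1$ | | $1$ |
| $A_2$ | $\mathbf2$ | | $0$ |
| $A_3$ | $\mathbf2\otimes\mathbf2$ | | $0$ |
| $B_2$, $\alpha$ long, compact | $\mathbf3$ | | $-1$ |
| $B_2$, $\alpha$ long, noncompact | $\mathbf3$ | | $0$ |
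| $B_2$, $\alpha$ short | $\mathbf2,\ \mathbf1$ | $2\alpha+\beta$ | $0,\ 1$ |
| $G_2$, $\alpha$ short | $\mathbf2,\ \mathbf1,\ \mathbf2$ | $2\alpha+\beta$ | $0,\ 1,\ 0$ |
| $G_2$, $\alpha$ long | $\mathbf4,\ \mathbf1$ | $2\alpha+3\beta$ | $-1,\ 1$ |
| $B_3$ | $\mathbf2\otimes\mathbf3,\ \mathbf1$ | $2\alpha+\beta+2\beta'$ | $-1,\ 1$ |
| $C_3$ | $\mathbf2\otimes\mathbf2,\ \mathbf3$ | $2\alpha+\beta$ | $0,\ 0$ |
| $D_4$ | $\mathbf2\otimes\mathbf2\otimes\mathbf2,\ \mathbf1$ | $2\alpha+\beta+\beta'+\beta''$ | $-1,\ 1$ |

The last column follows from three observations.

1. Adding an element of $\Gamma$ to a root changes its compactness. So a module with an even-dimensional factor is exactly half compact. The compact part of $\mathbf3$ has dimension $2$ if its lowest root is compact, and $1$ otherwise.
2. Every root in the third column is $2\alpha$ plus an odd number of noncompact roots, so it is noncompact.
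3. The kernel of $E$ has dimension $1$ on $\mathbf j$, dimension $2$ on $\mathbf2\otimes\mathbf2$ and $\mathbf2\otimes\mathbf3$, and dimension $3$ on $\mathbf2\otimes\mathbf2\otimes\mathbf2$.

Since $\operatorname{sh}(2\gamma)/\operatorname{sh}\gamma=e^{\gamma/2}+e^{-\gamma/2}$, the product over all lines is $\Psi$. The sum of the exponents is $|\Lambda_+|-|\Lambda_-|$. ∎

**Proof of Theorem A.** Combine Lemma 2, Proposition 3 and Lemma 4. ∎

The table also shows that $2\ell$ is the dimension of the $3$-eigenspace of $\operatorname{ad}H_\Gamma$.

**Lemma 5.** *For every $\lambda\in\Lambda_+$ there is a frame $\Theta$ with $|H_\Theta|>|H_\Gamma|$ and $\mathfrak s_\Theta\supset\ker\lambda$.*

*Proof.* Let $L$ be the line of $\lambda$. If its star is $A_1$, take $\Theta=\Gamma\cup\{\alpha\}$. Otherwise the star consists of the short root $\alpha$ and a long root $\beta\in\Gamma$. One of the short roots $\alpha$, $\alpha+\beta$ is noncompact. Obtain $\Theta$ from $\Gamma$ by substituting that root for $\beta$.

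In both cases $\Theta$ has exactly one root in each irreducible component of $\Delta_L$. Since $\Delta_L=\Delta\cap\mathbb R\Delta_L$, it is a frame. All roots of $\Delta_L$ vanish on $\ker\lambda\subset\mathfrak s$. Finally, $|H_\Gamma|^2=\sum_{\beta\in\Gamma}|\beta^\vee|^2$ increases when we add a root or replace a long root by a short one. ∎

**Lemma 6.** (a) *$\mathcal O_\Gamma=\mathcal O_\Theta$ if and only if $\Theta\in W_K\Gamma$.*

(b) *$W_{\mathfrak s}$ acts on $\pi_+/\pi_-$ by a character $\kappa:W_{\mathfrak s}\to\{\pm1\}$. It permutes the frames $\Gamma'\sim\Gamma$, and its orbits on them are their $W_K$-conjugacy classes. Moreover $\eta(w\Gamma')=\kappa(w)\eta(\Gamma')$.*

*Proof.* (a) A representative of $w\in W_K$ carries $E_\Gamma$ to a $T$-conjugate of $E_{w\Gamma}$, because $\Gamma$ is linearly independent.

For the converse, let $R_\Gamma$ be the centralizer of $(E_\Gamma,H_\Gamma,F_\Gamma)$ in $K$, a reductive group. No compact root vanishes on $\mathfrak s_\Gamma$, so the centralizer of $\mathfrak s_\Gamma$ in $\mathfrak k$ is $\mathfrak t$. Hence $\mathfrak s_\Gamma=\mathfrak t\cap\operatorname{Lie}R_\Gamma$ is a Cartan subalgebra of $\operatorname{Lie}R_\Gamma$.

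Suppose $\mathcal O_\Gamma=\mathcal O_\Theta$. Normal triples with $K$-conjugate nilpositive elements are $K$-conjugate [KR], so some $g\in K$ carries the triple of $\Gamma$ to that of $\Theta$. After multiplying by an element of $R_\Theta$, we may assume $g\mathfrak s_\Gamma=\mathfrak s_\Theta$. Then $g$ normalizes $\mathfrak t$. Since $gE_\Gamma=E_\Theta$, its image in $W_K$ carries $\Gamma$ to $\Theta$.

(b) An element $w\in W_K$ preserves $\mathfrak s$ exactly when $w\Gamma\sim\Gamma$. This gives the statement about orbits. The definition of $\Phi$ and the invariance of $\delta$ give $w\Phi_{\Gamma'}=\Phi_{w\Gamma'}$. By Lemma 4,
$$w\Psi=\eta(w\Gamma')\eta(\Gamma')\,\Psi.$$
Now take the leading homogeneous term of $\Psi$, which is $2^\ell\pi_+/\pi_-$. ∎

## 5. Proof of Theorem B

A frame with $|H_\Gamma|$ maximal is saturated, by Lemma 5. Part (a) follows from Lemmas 4 and 6.

**Part (b).** Put $f_{\Gamma'}=e^{\rho_{\Gamma'}}\chi_{\Gamma'}(M)$. By the hypothesis and Lemma 2, each $f_{\Gamma'}$ is a finite sum of exponentials. By Theorem A,
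$$\sum_{\Gamma'\sim\Gamma}\eta(\Gamma')f_{\Gamma'}=\frac{D_M|_{\mathfrak s}}{\Psi}=2^{-\ell}D_M(0)\,\pi_-+(\text{terms of degree}>b).\tag{7}$$
Apply $\partial(\Omega)$ and evaluate at $0$:
$$D_M(0)=2^\ell\sum_{\Gamma'\sim\Gamma}\eta(\Gamma')\,\bigl(\partial(\Omega)f_{\Gamma'}\bigr)(0).$$
For $w\in W_{\mathfrak s}$, equivariance of $M$ gives $f_{w\Gamma'}=wf_{\Gamma'}$. Lemma 6 gives $w\Omega=\kappa(w)\Omega$ and $\eta(w\Gamma')=\kappa(w)\eta(\Gamma')$. So the $n(\Gamma_i)$ frames conjugate to $\Gamma_i$ contribute equally. Since $(\partial(\Omega)f_{\Gamma_i})(0)=\sum_\mu\Omega(\mu+\rho_{\Gamma_i})$, part (b) follows.

**Part (c).** The vanishing is a special case of (b). For the converse, take $\Gamma=\Gamma_i$. Let $R=R_\Gamma$, with maximal torus $T_R=\exp\mathfrak s$, and let $N$ be the normalizer of $T_R$ in $R$.

As in Lemma 6(a), $N$ acts on $\mathfrak s$ through elements $w\in W_K$ with $w\Gamma=\Gamma$. These have $\kappa(w)=1$, so they fix $\Omega$ as well as $\rho_\Gamma$. The linear form
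$$J:\mathbb C[T_R]\to\mathbb C,\qquad J(e^\mu)=\Omega(\mu+\rho_\Gamma),$$
is therefore $N$-invariant. It is nonzero, so by averaging it is nonzero on $\mathbb C[T_R]^N$. This space is spanned by restrictions of characters of $R$, as one sees by inducing from the identity component. Hence $J(\operatorname{ch}\tau)\ne0$ for some irreducible representation $\tau$ of $R$.

The stabilizer of $E$ in $K\times\mathbb C^\times$ has a Levi factor generated by $R$ and the central torus $\exp\mathbb C(-\frac12H,1)$. By Schur's lemma $\tau$ extends to this Levi factor, and hence to the stabilizer. It thus defines a $K\times\mathbb C^\times$-equivariant vector bundle on $\mathcal O_i$. Let $M\in\mathcal C$ be an equivariant coherent extension to $\overline{\mathcal O_i}$. By (b),
$$D_M(0)=c_iJ(\operatorname{ch}\tau)\neq0.$$

So the $\overline{\mathcal O_i}$ are exactly the minimal supports of modules with $D_M(0)\ne0$. This description does not involve $\Gamma$. ∎

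**Remark.** Identity (7) holds for every $X$, with meromorphic $f_{\Gamma'}$. Thus $\dim DI(X)$ is always determined by the slices at the $\mathcal O_i$, even when these orbits lie in the boundary of larger orbits of $AV(X)$. This makes precise a suggestion in the introduction of [MPV].

## 6. Proof of Theorem C

We use the basic theorem on multidegrees ([MS, §8.5], [CG, §6.6]). If $\dim\operatorname{supp}M\le d$, then $\mathcal K_M$ vanishes to order at least $2m-d$ at the origin. Its Taylor term of that degree equals the corresponding term of
$$\sum_{\dim\mathcal O=d}m_{\mathcal O}(M)\,\mathcal K_{\mathbb C[\overline{\mathcal O}]}.$$
The function $\delta$ vanishes to order exactly $m$, and $D_M$ is holomorphic. So (2) holds with $c_{\mathcal O}$ defined as the Taylor term of degree $m-d$ of $D_{\mathbb C[\overline{\mathcal O}]}$.

**Lemma 7.** *Let $g$ be a polynomial on $\mathfrak t$ of degree at most $m-d$. If $g$ vanishes on $\mathfrak s_\Gamma$ for every frame with $\dim\mathcal O_\Gamma\ge d$, then $g=0$.*

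*Proof.* Suppose $g\ne0$. Among the frames with $g|_{\mathfrak s_\Gamma}\ne0$, which include the empty frame, choose one with $|H_\Gamma|$ maximal. By Lemma 5, $g$ vanishes on $\ker\lambda$ for every $\lambda\in\Lambda_+$. These hyperplanes of $\mathfrak s_\Gamma$ are distinct, so $\pi_+$ divides $g|_{\mathfrak s_\Gamma}$. By Lemma 4,
$$m-d\ \ge\ |\Lambda_+|\ \ge\ m-\dim\mathcal O_\Gamma .$$
Thus $\dim\mathcal O_\Gamma\ge d$, contradicting the hypothesis. ∎

Let $M=\mathbb C[\overline{\mathcal O}]$, and let $\Gamma$ be any frame with $\dim\mathcal O_\Gamma\ge d$. By Lemma 4, the orbits $\mathcal O_{\Gamma'}$ with $\Gamma'\sim\Gamma$ all have the same dimension. Each of them therefore equals $\mathcal O$ or misses $\overline{\mathcal O}$, and $\chi_{\Gamma'}(M)$ is $1$ or $0$ accordingly.

If none equals $\mathcal O$, Theorem A gives $c_{\mathcal O}|_{\mathfrak s_\Gamma}=0$. Otherwise change signs so that $\mathcal O_\Gamma=\mathcal O$. Then $\pi_+/\pi_-$ has degree $m-d$. Theorem A and Lemma 6 give
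$$c_{\mathcal O}|_{\mathfrak s}=2^\ell\,\frac{\pi_+}{\pi_-}\sum_{\Gamma'\in W_{\mathfrak s}\Gamma}\eta(\Gamma')=
\begin{cases}\eta(\Gamma)\,n(\Gamma)\,2^\ell\,\pi_+/\pi_-&\text{if }\kappa=1,\\[2pt] 0&\text{if }\kappa\ne1.\end{cases}\tag{8}$$

Suppose $c_{\mathcal O}\ne0$. By Lemma 7, one of these restrictions is nonzero. So $\mathcal O=\mathcal O_\Gamma$ for a frame with $\kappa=1$, and $\pi_+/\pi_-$ is a polynomial. The elements of $\Lambda_+\cup\Lambda_-$ lie on distinct lines, so $\Lambda_-=\emptyset$. Then $\kappa=1$ says that $\pi_+$ is invariant. The converse is immediate from (8). This proves (a).

For (b), the value on $\mathfrak s$ is given by (8). If $\mathfrak s_\Theta\notin W_K\mathfrak s$, Lemma 6(a) shows that no $\Theta'\sim\Theta$ has $\mathcal O_{\Theta'}=\mathcal O$. This gives the stated vanishing. Uniqueness follows by applying Lemma 7 to the difference of two solutions. ∎

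## 7. Explicit formulas

We use standard coordinates. They are $x_1,\dots,x_p$ and $y_1,\dots,y_q$ when $\mathfrak k$ has two classical blocks, and $x_1,\dots,x_n$ when $\mathfrak k=\mathfrak{gl}_n$. If $x_i-y_i\in\Gamma$, we write $z_i=x_i|_{\mathfrak s}=y_i|_{\mathfrak s}$.

### The known constants

The frames below are saturated and have $b=0$. Their only stars with nonzero exponents are those of the lines $\mathbb Cz_i$, $i<p$, in the last three rows. These have type $B_3$ or $D_4$. Put $h=\lfloor n/2\rfloor$.

| $\mathfrak g_{\mathbb R}$ | $\Gamma$ | $\ell$ | Class sizes $n(\Gamma_i)$ |
|---|---|---|---|
| $\mathfrak{su}(p,q)$, $p\le q$ | $x_i-y_i\ (i\le p)$ | $0$ | $\binom pj$, $0\le j\le p$ |
| $\mathfrak{so}^*(2n)$ | $x_{2i-1}+x_{2i}\ (i\le h)$ | $0$ | $\binom hj$, $0\le j\le h$ |
| $\mathfrak{sp}(2n,\mathbb R)$ | the same, and $2x_n$ if $n$ is odd | $0$ | $\binom hj$, each twice if $n$ is odd |
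| $\mathfrak{so}(2p,2q+1)$, $q\ge p-1$ | $x_i-y_i\ (i<p)$, $x_p$ | $p-1$ | $2^{p-1},\ 2^{p-1}$ |
| $\mathfrak{so}(2p,2q)$, $q>p$ | $x_i-y_i\ (i<p)$, $x_p\pm y_p$ | $p-1$ | $2^{p-1},\ 2^{p-1},\ 2^p$ |
| $\mathfrak{so}(2p,2p)$ | the same | $p-1$ | $2^{p-1}$, four times |

The numbers $|c_i|=2^\ell n(\Gamma_i)$ are the absolute values of the nonzero constants in [MPVZ2]. The zeros found there belong to the real forms that contain no $E_{\Gamma'}$.

Exceptional groups need no computer. For split $G_2$, for example, $\Gamma$ is one short noncompact root, $\ell=1$ and $n(\Gamma)=2$, so $c=\pm4$.

### The three missing families

**Corollary D.** *For simple $\mathfrak g$, we have $b>0$ exactly in the three cases below. In each of them $r=1$. Suppose that $\mathcal O_\Gamma$ is open in $AV(X)$ or disjoint from it. Let $\mu$ run over the $\mathfrak s$-weights of $\tau_{E_\Gamma}(X)$, with multiplicity. Then the following formulas hold, with signs independent of $X$.*

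(i) *For $\mathfrak{sp}(p,q)$ with $1\le p\le q$, take $\Gamma=\{x_i-y_i:i\le p\}$. Then $b=p$. Writing $\mu=\sum_{i\le p}\mu_iz_i+\sum_{j>p}\mu_jy_j$,*
$$\dim DI(X)=\pm\sum_\mu\ \prod_{i=1}^p(\mu_i+q-p).$$

(ii) *For $\mathfrak{so}(2p,2q+1)$ with $0\le q\le p-2$, take $\Gamma=\{x_i-y_i:i\le q\}\cup\{x_{q+1}\}$. Then $b=p-q-1$. Writing $\mu=\sum_{i\le q}\mu_iz_i+\sum_{j\ge q+2}\mu_jx_j$,*
$$\dim DI(X)=\pm\,2^{2q+1}\sum_\mu\mu_{q+2}\cdots\mu_p .$$

(iii) *For $F_{4(-20)}$, whose noncompact roots are $\frac12(\pm x_1\pm x_2\pm x_3\pm x_4)$, take $\Gamma=\{\frac12(x_1+x_2+x_3+x_4)\}$. Then $b=3$. Writing $\mu=\sum_{i=1}^3\mu_i\,(x_1+x_{i+1})|_{\mathfrak s}$,*
$$\dim DI(X)=\pm\,2\sum_\mu\mu_1\mu_2\mu_3 .$$

*Proof.* In each case we list the stars and apply Theorem B.

(i) Let $i,i'\le p<j,j'$. The lines of $z_i\pm z_{i'}$, $z_i\pm y_j$ and $2z_i$ have stars $A_3$, $A_2$ and $B_2$ respectively. In the last of these $\alpha$ is long and compact. The lines of $y_j\pm y_{j'}$ and $2y_j$ have compact stars $A_1$. So $\Lambda_+=\Lambda_0=\emptyset$ and, for suitable $Y_0$,
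$$\Lambda_-=\{2z_i\},\qquad \Omega(\mu)=2^{-p}\mu_1\cdots\mu_p.$$
Negating $x_i$ and $y_i$ together is an element of $W_K$, so $n(\Gamma)=2^p$.

The weights $\pm(z_i\pm z_{i'})$ and $\pm2z_i$ each occur once in $[\mathfrak k,E_\Gamma]$. Its other nonzero weights are the $z_i\pm y_j$, which come from the compact roots $y_i\pm y_j$. Hence $\rho_\Gamma=(q-p)\sum z_i$.

(ii) Let $i,i'\le q$ and $j,j'\ge q+2$. The lines of $z_i\pm z_{i'}$, $z_i\pm x_j$, $z_i$ and $x_j$ have stars $A_3$, $A_2$, $B_3$ and $B_2$ respectively. In the last of these $\alpha=\pm x_j-x_{q+1}$ is long and compact. The lines of $x_j\pm x_{j'}$ have compact stars $A_1$. So $\Lambda_+=\emptyset$, $\ell=q$ and, for suitable $Y_0$,
$$\Lambda_-=\{x_j\},\qquad \Omega(\mu)=\mu_{q+2}\cdots\mu_p.$$
The sign of any one root of $\Gamma$ is changed by the element of $W_K$ that negates its coordinates and $x_p$. So $n(\Gamma)=2^{q+1}$. Negating $x_j$ is induced by an automorphism of $(\mathfrak g,\mathfrak k)$ fixing $\Gamma$, so $\rho_\Gamma$ has no $x_j$-component.

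(iii) On $\mathfrak s=\{\sum x_i=0\}$, the six lines of the $x_i-x_j$ have compact stars $A_1$. The four lines of the $x_i$ have stars $A_2$. The three mutually orthogonal lines of the $x_1+x_{i+1}$ have stars $B_2$ with $\alpha$ long and compact. Together with $\Gamma$, this accounts for all $1+6+8+9=24$ positive roots. So $\Lambda_+=\Lambda_0=\emptyset$ and $\Omega(\mu)=\pm\mu_1\mu_2\mu_3$. Since $-1\in W_K$, we have $n(\Gamma)=2$. Finally $\rho_\Gamma=0$, because it is invariant under permutations of the $x_i$.

It remains to see that $b=0$ in all other cases. This is clear for compact groups, where $\Gamma=\emptyset$. A star $B_2$ requires $\mathfrak g$ of type $B$, $C$ or $F_4$. The remaining classical algebras of these types are in the table above. In split $F_4$, a nonempty frame spans a Levi subsystem $A_1$, $\tilde A_1$ or $A_1+\tilde A_1$. The corresponding complex orbits have dimensions $16$, $22$ and $28$ [CM, §8.4]. So $\dim\mathcal O_\Gamma\le14=m$, and $b=0$. ∎

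### All orbits for $SU(p,q)$

Take $\Delta_n\cap\Delta^+=\{x_i-y_j\}$, the roots of $\mathfrak p^+$. Every frame is $W_K$-conjugate to a sign change of $\{x_i-y_i:i\le k\}$ for some $k$. For this frame $\Lambda_-=\Lambda_0=\emptyset$, and $\pi_+=\pm\prod_{i,j>k}(x_i-y_j)$ is invariant under $W_{\mathfrak s}=S_k\times S_{p-k}\times S_{q-k}$.

Changing $s$ signs gives the orbit $\mathcal O_{k-s,s}$ of square-zero matrices whose components in $\mathfrak p^+$ and $\mathfrak p^-$ have ranks $k-s$ and $s$. One sign change alters $v$ by $1$. It also alters $\dim[\mathfrak p\cap\mathfrak n,E]$ by $\pm1$ for each of the $p+q-2k$ stars $A_2$ containing the root. Theorem C therefore gives
$$c_{\mathcal O_{k-s,s}}=(-1)^{s(p+q+1)}\binom ks\,c_{\mathcal O_{k,0}},$$
and $c_{\mathcal O}=0$ for all other orbits of dimension at most $m$. By (3), $c_{\mathcal O_{k,0}}$ is the multidegree in $\mathfrak p^+$ of the matrices of rank at most $k$, that is, the Giambelli–Thom–Porteous polynomial. The case $k=\min(p,q)$, where this polynomial is $1$, recovers the signed binomial coefficients of [MPVZ1].
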